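\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]

\title{A Short Proof of the Characterization of Strongly EFX Orientable Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In fair division on a graph, each edge is a good that matters only to the two agents at its ends. The graph is strongly EFX orientable if, for all monotone valuations, the edges can be given to their ends so that the result is envy-free up to any good (EFX). In 2026, Zeng characterized these graphs by their block decomposition. That proof uses a reduction to 3-connected graphs, Tutte's cycle space theorem, and several families of obstructions that are checked case by case.

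We give a short, self-contained proof of the full characterization, in the following equivalent form: a connected graph is strongly EFX orientable exactly when it is bipartite or has two adjacent edges that lie on every odd cycle. All obstructions come from a single lemma, and the only outside tools are Menger's theorem and basic facts about blocks.
\end{abstract}

\noindent{\bf AI Disclaimer:} This note, including its proofs, was written by an AI system.

\section{Introduction}

Indivisible goods cannot always be shared without envy. A well-studied relaxation is \emph{envy-freeness up to any good} (EFX) \cite{CKM}, which tolerates envy as long as it disappears when any one good is removed from the envied bundle. Christodoulou, Fiat, Koutsoupias, and Sgouritsa \cite{CFKS} studied EFX on graphs, with vertices as agents who care only about their incident edges. Here it is natural to ask for an \emph{orientation}, in which every edge goes to one of its ends. They found that EFX orientations need not exist, and asked which graphs guarantee one.

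Zeng and Mehta \cite{ZM} named such graphs \emph{strongly EFX orientable} and placed them between the bipartite and the 3-colorable graphs. Zeng \cite{Zeng} then settled the question. All graphs in this note are finite and simple.

\begin{theorem}[Zeng \cite{Zeng}]\label{thm:main}
Let $G$ be a connected graph. Then $G$ is strongly EFX orientable precisely when one of these conditions holds:
\begin{enumerate}
\item $G$ is bipartite.
\item Exactly one block $B$ of $G$ is nonbipartite, and $G-v$ is bipartite for some vertex $v$ that has degree $2$ in $B$.
\end{enumerate}
\end{theorem}

We give a simpler proof of this theorem. The hardest step in \cite{Zeng} is to show that some vertex lies on all odd cycles. There it is done by analyzing 2-vertex cuts, passing to a 3-connected weighted graph, applying Tutte's cycle space theorem, and switching edge labels until a subdivided $K_4$ appears. That subdivision is then excluded in four parity cases.

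Our main change is to treat the other step first. We show that if one vertex lies on all odd cycles, then so do two adjacent edges. This has two consequences for the hard step. A smallest counterexample is only two edges away from being bipartite, so Menger's theorem produces the subdivided $K_4$ directly. Also, any two odd cycles share three vertices, so all six edges of the $K_4$ are subdivided, and one construction excludes it whatever the parities are. We need no 3-connectivity, no cycle space, no switching and no subdivision lemmas, and we assume no result from \cite{ZM} or \cite{Zeng}.

\section{Preliminaries}

\subsection{Fair Division Definitions}

Let $G=(V,E)$ be a graph, and let $E(u)$ be the set of edges at a vertex $u$. A \emph{valuation} on $G$ gives each vertex $u$ a monotone function $f_u:2^E\to\mathbb{R}_{\ge0}$ with $f_u(S)=f_u(S\cap E(u))$ for all $S$. We write $f_u(e)$ for $f_u(\{e\})$. An \emph{orientation} gives each edge to one of its ends, and $X_u$ denotes the bundle that $u$ receives. The orientation is \emph{EFX} if $f_u(X_u)\ge f_u(X_w\setminus\{g\})$ for all $u,w\in V$ and $g\in X_w$. The graph is \emph{strongly EFX orientable} if every valuation admits an EFX orientation.

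For $u\ne w$, the only edge of $X_w$ that can matter to $u$ is $uw$. This edge survives the removal of some good exactly when $X_w$ contains a second edge. So an orientation is EFX if and only if
\begin{equation}\label{eq:efx}
\text{for every edge } uw\in X_w,\qquad X_w=\{uw\}\quad\text{or}\quad f_u(X_u)\ge f_u(uw).
\end{equation}

\subsection{Connectivity Definitions}\label{sec:conn}

A \emph{block} is a maximal connected subgraph that has no cut vertex of its own. A block with an edge is either that single edge or is 2-connected. We use the following textbook facts; see \cite[Chapter 3]{Diestel}.
\begin{itemize}
\item Every edge and every cycle lies in exactly one block.
\item A path from $s$ to $t$ breaks at vertices $s=x_0,x_1,\dots,x_k=t$ into segments lying in distinct blocks $B_1,\dots,B_k$. The blocks $B_i$ and $B_{i+1}$ meet only in $x_i$, nonconsecutive blocks are disjoint, and every $s$--$t$ path uses an edge of each $B_i$.
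\item In a 2-connected graph, any two vertices lie on a common cycle, and so do any two edges. The union of two cycles with at least two common vertices is 2-connected.
\item (Menger's theorem.) Let $S,T$ be disjoint vertex sets. If no single vertex meets all paths from $S$ to $T$, then there are two vertex-disjoint paths from $S$ to $T$, each meeting $S\cup T$ only in its ends.
\end{itemize}

\subsection{Preliminary Examples}

All our EFX orientations come from the \emph{picking procedure} of \cite{ZM}. Fix a set $A\subseteq V$. One at a time, each vertex of $A$ takes the incident edge it values most among those not yet taken, if there is one. Each leftover edge then goes to an end outside $A$. We use the procedure only when every leftover edge has such an end.

\begin{lemma}[\cite{ZM}]\label{lem:pick}
After the picking procedure, \eqref{eq:efx} holds for every edge with an end in $A$. In particular, bipartite graphs are strongly EFX orientable.
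\end{lemma}

\begin{proof}
Let $uw\in X_w$. If $w\in A$, then $X_w=\{uw\}$. If $w\notin A$ and $u\in A$, then $uw$ was available when $u$ picked, so $f_u(X_u)\ge f_u(uw)$. For a bipartite graph, let $A$ be a color class.
\end{proof}

The basic negative example is $K_4$, with two disjoint edges worth $1$ to their ends and all other edges worthless \cite{CFKS}. By \eqref{eq:efx}, the two vertices that receive the valuable edges can receive nothing else, so the edge between them has nowhere to go. Such examples pass to larger graphs.

\begin{proposition}[\cite{Zeng}]\label{prop:sub}
Every subgraph $H$ of a strongly EFX orientable graph $G$ is strongly EFX orientable.
\end{proposition}

\begin{proof}
Extend a valuation on $H$ to $G$ by letting all vertices ignore the edges outside $H$. Take an EFX orientation of $G$ and discard those edges. Bundles can only shrink and no value changes, so \eqref{eq:efx} still holds.
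\end{proof}

\subsection{Related Work}

The closest work is \cite{Zeng}, which contains the only earlier proof of Theorem~\ref{thm:main} that we know. We keep several of its ideas: star forests as obstructions, the subdivided $K_4$ with four odd triangles, and the splitting of a vertex to expose a ring of cycles and edges with values $0,1,2$. Our Lemmas~\ref{lem:cover} and~\ref{lem:ring} turn the ring argument into one without parity cases, and Lemma~\ref{lem:suff} condenses Zeng's sufficiency proof. The link between EFX orientations and independent sets is due to Zeng and Mehta \cite{ZM}. They also excluded two odd cycles that share just one vertex, share just one edge, or are disjoint and joined by a path. Lemma~\ref{lem:three} reproves these obstructions together with the four-path obstruction of \cite{Zeng}.

Bla\v{z}ej, Gupta, Ramanujan, and Strulo \cite{BGRS} studied the complexity of finding EFX orientations in graphs that are one or two edges away from bipartite. Cappello and Steffen \cite{CS} classified the minimal signed graphs that need two edge deletions to become balanced, and our Lemma~\ref{lem:vertex} arrives at a graph on their list without using the classification. Deleting one element, applying induction and then solving a cut problem is in the spirit of iterative compression \cite{RSV}. Our use of alternating walks resembles their use for K\H{o}nig--Egerv\'ary graphs \cite{Deming}.

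\section{Characterization of Strongly EFX Orientable Graphs}

Lemma~\ref{lem:pick} handles bipartite graphs, so Theorem~\ref{thm:main} follows from the next statement.

\begin{theorem}\label{thm:equiv}
For a connected nonbipartite graph $G$, the following are equivalent.
\begin{enumerate}
\item[(i)] $G$ is strongly EFX orientable.
\item[(ii)] There are two adjacent edges that lie on every odd cycle of $G$.
\item[(iii)] $G$ satisfies condition 2 of Theorem~\ref{thm:main}.
\end{enumerate}
\end{theorem}

We begin with (i)$\Rightarrow$(ii). A vertex set $I$ \emph{covers} an edge set $F$ if it contains an end of every edge of $F$. It \emph{splits} an edge if it contains exactly one end. No set splits all edges of an odd cycle, and this is how we will reach contradictions.

Given $F$, a walk is \emph{alternating} if its edges lie alternately in and outside $F$. A \emph{closed alternating walk} must also have positive even length, so that it alternates at its starting vertex too.

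\begin{lemma}\label{lem:alt}
An independent set $I$ that covers $F$ splits every edge of
\begin{enumerate}
\item[(a)] an alternating walk that starts outside $I$ with an edge of $F$, or inside $I$ with an edge not in $F$;
\item[(b)] a closed alternating walk.
\end{enumerate}
\end{lemma}

\begin{proof}
From a vertex outside $I$, an edge of $F$ leads into $I$. From a vertex in $I$, every edge leads out of $I$. This gives (a). For (b), take an edge of $F$ on the walk. It has an end outside $I$. Restart the walk at that end, in the direction of that edge, and apply (a).
\end{proof}

A \emph{star forest} is the edge set of a family of vertex-disjoint stars. Each star has one \emph{center}, and its other vertices are \emph{leaves}. In a one-edge star, either end may be named the center. The next lemma contains the only valuation that we have to design.

\begin{lemma}\label{lem:cover}
Let $G$ be strongly EFX orientable and let $F$ be a star forest in $G$. Let $M$ be a matching, possibly empty, such that each end of each edge of $M$ is a center of $F$ and lies on a closed alternating walk. Then some independent set of $G$ covers $F\cup M$.
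\end{lemma}

\begin{proof}
No edge of $F$ joins two centers, so $F\cap M=\emptyset$. Take the additive valuation in which an edge is worth $2$ to both ends if it is in $F$, $1$ if it is in $M$, and $0$ otherwise. Fix an EFX orientation. Call a vertex \emph{poor} if it receives no edge of $F$. A poor vertex values its own bundle at most $1$.

Let $I$ be the set of vertices $w$ that receive an edge $uw\in F$ with $u$ poor. By \eqref{eq:efx}, such a vertex $w$ receives nothing else. No vertex of $I$ is poor, so an edge between two vertices of $I$ could go to neither end. Hence $I$ is independent.

Consider a star of $F$ with center $c$. If $c$ is poor, then all its leaves are in $I$. Otherwise $c$ receives the edge to some leaf, that leaf is poor, and $c\in I$. So $I$ covers $F$, and every center outside $I$ is poor.

Finally, suppose that $xy\in M$ has no end in $I$, and say $x$ receives it. Then $y$ is poor and has lost its only edge of $M$, so its bundle is worth $0$. By \eqref{eq:efx}, $X_x=\{xy\}$. The closed alternating walk through $x$ contains an edge $xw\notin F$, and $w\in I$ by Lemma~\ref{lem:alt}(b). In particular $w\ne y$. Now $xw$ can go to neither $x$ nor $w$, a contradiction.
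\end{proof}

We first prove (ii) when some vertex lies on every odd cycle.

\begin{lemma}\label{lem:ring}
Let $G$ be nonbipartite and strongly EFX orientable. If $G-v$ is bipartite for some vertex $v$, then there are two adjacent edges that lie on every odd cycle of $G$.
\end{lemma}

\begin{proof}
Properly 2-color $G-v$. Replace $v$ by two vertices $s$ and $t$, where $s$ inherits the edges from $v$ to one color class and $t$ inherits the edges to the other. The resulting graph $G'$ is bipartite, with $s$ and $t$ nonadjacent and on opposite sides. So, as edge sets, the odd cycles of $G$ are exactly the $s$--$t$ paths of $G'$.

Fix an odd cycle $C$ of $G$. Viewed as an $s$--$t$ path, it determines blocks $B_1,\dots,B_k$ of $G'$ and vertices $s=x_0,\dots,x_k=t$ as in Section~\ref{sec:conn}. Let $M$ consist of those $B_i$ that are single edges. These edges lie on every odd cycle of $G$, so we are done if two of them are adjacent in $G$. Suppose instead that $M$ is a matching in $G$.

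Every other $B_i$ is 2-connected and bipartite, so it contains an even cycle $D_i$ through $x_{i-1}$ and $x_i$. The two perfect matchings of $D_i$ are disjoint, so we can choose one that does not match $x_{i-1}$ with $x_i$. Let $F$ be the union of the chosen matchings.

Now return to $G$, where each $D_i$ is a closed alternating walk, and put $Z=\{v,x_1,\dots,x_{k-1}\}$. All ends of edges of $M$ are in $Z$. Each vertex of $Z$ lies on some $D_i$, because its two edges on $C$ are not both in $M$. A vertex outside $Z$ lies on at most one edge of $F$, and no edge of $F$ has both ends in $Z$. So $F$ is a star forest in which we may take all vertices of $Z$ to be centers.

By Lemma~\ref{lem:cover}, an independent set $I$ covers $F\cup M$. It therefore splits the edges of $M$, and by Lemma~\ref{lem:alt}(b) it splits the edges of every $D_i$. But these edges together contain an $s$--$t$ path of $G'$, which is an odd cycle of $G$. This is a contradiction.
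\end{proof}

It remains to find such a vertex $v$. The first step concerns pairs of odd cycles.

\begin{lemma}\label{lem:three}
In a connected strongly EFX orientable graph, any two odd cycles $C_1,C_2$ share at least three vertices.
\end{lemma}

\begin{proof}
Suppose they share exactly one or two vertices, and let $v$ be a shared vertex. Then $(C_1\cup C_2)-v$ consists of two paths with at most one common vertex, so it is a forest. By Proposition~\ref{prop:sub}, Lemma~\ref{lem:ring} applies to $C_1\cup C_2$. So the cycles share two adjacent edges, and hence three vertices, a contradiction.

Suppose they are disjoint. Let $P$ be a shortest path between them, with ends $p_1\in C_1$ and $p_2\in C_2$. Put every second edge of $P$ into $F$. Going once around $C_i$ from $p_i$, also put every second edge into $F$. Since $C_i$ is odd, its two edges at $p_i$ are both taken or both omitted, and we take them exactly when the edge of $P$ at $p_i$ was omitted. Then $F$ is a star forest, since the only adjacent edges it can contain are the two edges of $C_i$ at $p_i$. Going around $C_1$, along $P$, around $C_2$ and back along $P$ is a closed alternating walk. By Lemma~\ref{lem:cover} with $M=\emptyset$ and Lemma~\ref{lem:alt}(b), some set splits every edge of $C_1$, a contradiction.
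\end{proof}

\begin{lemma}\label{lem:vertex}
If $G$ is connected, nonbipartite and strongly EFX orientable, then $G-v$ is bipartite for some vertex $v$.
\end{lemma}

\begin{proof}
Let $G$ be a counterexample with the fewest edges. No vertex lies on all its odd cycles, so no edge does either. Choose an edge $e_1$ on a cycle. Then $G-e_1$ is connected, nonbipartite and strongly EFX orientable. By minimality and Lemma~\ref{lem:ring}, it has an edge $e_2$ such that $H=G-e_1-e_2$ is bipartite. In a proper 2-coloring of $H$, each of $e_1,e_2$ has ends of equal color, since otherwise deleting only the other edge would make $G$ bipartite. Therefore
\begin{equation}\label{eq:odd}
\text{a cycle of $G$ is odd if and only if it contains exactly one of } e_1,e_2.
\end{equation}

Take an odd cycle avoiding $e_1$ and an odd cycle avoiding $e_2$. Their union contains $e_1$ and $e_2$ by \eqref{eq:odd}, and it is 2-connected by Lemma~\ref{lem:three}. So some cycle $D$ contains both edges, and $D$ is even. It consists of two disjoint paths $P,Q$ and the edges $e_1,e_2$, each of which joins $P$ to $Q$. By \eqref{eq:odd}, every odd cycle of $G$ contains a path in $H$ from $P$ to $Q$, so no single vertex meets all such paths. Menger's theorem gives two vertex-disjoint paths $R_1,R_2$ in $H$ from $P$ to $Q$, each meeting $D$ only in its ends.

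The ends of $R_i$ cut $D$ into two arcs, one containing $e_1$ and the other containing $e_2$. By \eqref{eq:odd}, each arc forms an odd cycle with $R_i$, which gives four odd cycles in all. If both ends of $R_2$ lay on the same arc between the ends of $R_1$, then two of these cycles would be disjoint, contrary to Lemma~\ref{lem:three}. So $K=D\cup R_1\cup R_2$ is a subdivision of $K_4$, whose branch vertices are the ends of $R_1$ and $R_2$, and whose subdivided triangles are the four odd cycles. Each of the six paths that replace the edges of $K_4$ is the intersection of two of these cycles. By Lemma~\ref{lem:three} again, no edge of $K$ joins two branch vertices.

Let $S_1,S_2$ be the color classes of the even cycle $D$, and traverse $R_i$ from its end $p_i\in P$. Let $F$ consist of a perfect matching of $D$ together with, for $i=1,2$,
\begin{itemize}
\item the second, fourth, \dots\ edges of $R_i$ if $p_i\in S_i$;
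\item the first, third, \dots\ edges of $R_i$ if $p_i\notin S_i$.
\end{itemize}
Only branch vertices can lie on two edges of $F$, and no edge of $F$ joins two of them, so $F$ is a star forest. By Lemma~\ref{lem:cover} with $M=\emptyset$, an independent set $I$ covers $F$. By Lemma~\ref{lem:alt}(b), $I$ splits every edge of $D$, so $I\cap V(D)=S_i$ for some $i$. For this $i$, Lemma~\ref{lem:alt}(a) applies to $R_i$. Thus $I$ splits every edge of $D\cup R_i$, which contains an odd cycle. This is a contradiction.
\end{proof}

We now turn to the converse.

\begin{lemma}\label{lem:suff}
If $G$ is nonbipartite and two distinct edges $vx,vy$ lie on every odd cycle, then $G$ is strongly EFX orientable.
\end{lemma}

\begin{proof}
Both $G-vx$ and $G-vy$ are bipartite. Fix a valuation, and name $x,y$ so that $f_v(vx)\ge f_v(vy)$. Let $g$ be an incident edge that $x$ values most. We run the picking procedure on a set $A$ containing $x$, with $x$ going first and taking $g$.

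If $g=vx$, let $A$ be the color class of $x$ in a proper 2-coloring of $G-vx$. The only edge inside $A$ is $vx$, and it is taken. Every edge has an end in $A$, so the orientation is EFX by Lemma~\ref{lem:pick}.

If $g\ne vx$, let $A$ be the color class of $x$ in a proper 2-coloring of $G-vy$. Then $v\notin A$, and $y\notin A$ because $G$ is nonbipartite. So $A$ is independent, and $vy$ is the only edge with no end in $A$. Give $vy$ to $y$. The edge $vx$ is left over and goes to $v$, so $f_v(X_v)\ge f_v(vx)\ge f_v(vy)$. Hence \eqref{eq:efx} holds for $vy$, and it holds for all other edges by Lemma~\ref{lem:pick}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:equiv}]
Lemmas~\ref{lem:vertex} and~\ref{lem:ring} give (i)$\Rightarrow$(ii), and Lemma~\ref{lem:suff} gives (ii)$\Rightarrow$(i). If (iii) holds, then every odd cycle lies in $B$ and passes through $v$, so it uses both edges of $B$ at $v$. This gives (ii).

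Conversely, let $vx$ and $vy$ lie on every odd cycle. Then $G-v$ is bipartite, and the block $B$ containing $vx$ is the only nonbipartite block. Properly 2-color the connected graph $B-v$. Deleting $v$ from an odd cycle leaves an $x$--$y$ path of odd length, so $x$ and $y$ have different colors. A third neighbor $z$ of $v$ in $B$ would differ in color from one of them, say $x$. An $x$--$z$ path in $B-v$ would then close through $v$ to an odd cycle avoiding $vy$. So $v$ has degree $2$ in $B$, and (iii) holds.
\end{proof}

Condition (ii) also recovers the running time in \cite{Zeng} without computing any blocks.

\begin{corollary}
Strong EFX orientability of a connected graph $G$ with $n$ vertices and $m$ edges can be tested in $O(n(n+m))$ time.
\end{corollary}

\begin{proof}
A breadth-first search either shows that $G$ is bipartite, in which case we accept, or finds an odd cycle $C$. For each of the at most $n$ edges $e$ of $C$, test in $O(n+m)$ time whether $G-e$ is bipartite. Accept exactly when two consecutive edges of $C$ pass the test.
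\end{proof}

\end{document}
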